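\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\title{Inference in Ising Models with Arbitrary Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum pseudolikelihood estimate (MPLE) of the inverse temperature of an Ising model from one realization. The known general rates require an interaction matrix of bounded norm. We prove a finite-sample bound that holds for every interaction matrix and involves only three values of the log-partition function. If the log-partition function is $O(a_N)$ on an open interval containing $0$, then the MPLE is $\sqrt{a_N}$-consistent at almost every positive point of the interval at which any estimator is. For bounded operator norm we obtain sub-Gaussian tails at every temperature. This removes all the other conditions in the theorem of Bhattacharya and Mukherjee, and the $\log\log N$ factor in a bound of Dagan, Daskalakis, Dikkala and Kandiros. As applications, we characterize the graph sequences on which $\sqrt N$-consistent estimation is possible, and prove $\sqrt N$-consistency in diluted and heavy-tailed spin glasses.
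\end{abstract}

\section{Introduction}

The Ising model is the basic exponential family for dependent binary observations. Given a non-zero real symmetric $N\times N$ matrix $J_N$ with zero diagonal, it assigns to $\tau\in\{-1,1\}^N$ the probability
\begin{equation}\label{pmf}
\P_\beta(\sigma=\tau)=2^{-N}\exp\Big\{\frac\beta2H_N(\tau)-F_N(\beta)\Big\},\qquad H_N(\tau):=\tau'J_N\tau .
\end{equation}
The \emph{log-partition function} $F_N(\beta)=\log\E_0e^{\beta H_N(\sigma)/2}$ is defined for all real $\beta$. It is strictly convex, with $F_N(0)=F_N'(0)=0$. The matrix is known, and $\beta>0$ is to be estimated from one draw of $\sigma$. As $F_N$ is hard to compute, the standard estimator is Besag's maximum pseudolikelihood estimate (MPLE) $\hat\beta_N$ \cite{besag}.

Chatterjee \cite{chatterjee} proved that $\hat\beta_N$ is $\sqrt N$-consistent\footnote{Estimators $\tilde\beta_N$ are \emph{$b_N$-consistent} at $\beta$ if $b_N|\tilde\beta_N-\beta|$ is tight under $\P_\beta$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|J\|_\infty=\max_i\sum_j|J(i,j)|\ge\|J\|$.} at $\beta_0$ when $\sup_N\|J_N\|<\infty$ and $\liminf F_N(\beta_0)/N>0$. Bhattacharya and Mukherjee \cite[Theorem 2.1]{BM} obtained $\sqrt{a_N}$-consistency under four assumptions: $\sup_N\|J_N\|<\infty$; $F_N$ has order $a_N$ on a two-sided neighborhood of $\beta_0$, which excludes critical points; the local fields satisfy a uniform integrability condition; and $\|J_N\|_F^2=O(a_N)$. Dagan, Daskalakis, Dikkala and Kandiros \cite{DDDK} dispensed with the last three, at the price of a stronger norm and an extra factor. For $\|J_N\|_\infty\le1$ and bounded $\beta$, they bound the error with probability $1-\delta$ by
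\begin{equation}\label{dddk}
C\,F_N(\beta)^{-1/2}\big(\log\log N+\log(1/\delta)\big).
\end{equation}
Limit laws are known for dense regular graphs \cite{XM}, and at scale $\sqrt N$ under bounded row sums \cite{deb}. Sharp minimax results are known for subcritical models on inhomogeneous random graphs of diverging degree \cite{MBCB}. See \cite{GM,CSW,MSB} for external fields and tensor models. In all these works the norm of the interaction stays bounded. This already excludes the Ising model on a sparse Erd\H os--R\'enyi graph.

In this paper we remove the norm assumption. Theorem~\ref{main} bounds the error of the MPLE, for every matrix, in terms of $F_N(\beta)$, $F_N(\beta/2)$ and the value of $F_N$ at one negative point. Two examples show that the last two quantities are needed. When $\|J_N\|$ is bounded, Theorem~\ref{bounded} gives the rate $\sqrt{F_N(\beta)}$ with sub-Gaussian tails and no further assumption. Theorem~\ref{lower} is a lower bound for all estimators, again for every matrix. Together these results show that the MPLE has the optimal rate at almost every temperature (Corollary~\ref{optimal}).

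\subsection{Organization}
Section~\ref{sec:results} states the general results, and Section~\ref{sec:appl} applies them to graphs and spin glasses. Theorems~\ref{main}, \ref{bounded} and \ref{lower} are proved in Sections~\ref{sec:pfmain}, \ref{sec:pfbounded} and \ref{sec:pflower}. The applications are proved in Section~\ref{sec:pfappl}, and the technical lemmas in Appendix~\ref{app}.

\section{Consistency of the MPLE}\label{sec:results}

Let $m_i=m_i(\sigma):=\sum_jJ_N(i,j)\sigma_j$ be the local fields. Under $\P_\beta$, the conditional mean of $\sigma_i$ given the other spins is $\tanh(\beta m_i)$. The derivative of the log-pseudolikelihood is the non-increasing function
\begin{equation}\label{score}
S_\sigma(u):=\sum_{i=1}^Nm_i\big(\sigma_i-\tanh(um_i)\big)=H_N(\sigma)-\sum_{i=1}^Nm_i\tanh(um_i),
\end{equation}
and the MPLE is $\hat\beta_N:=\inf\{u\ge0:S_\sigma(u)\le0\}\in[0,\infty]$. Define
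\[
R_N(\beta):=F_N(\beta)-2F_N(\beta/2),\qquad \kappa_N(\beta):=R_N(\beta)/F_N(\beta)\in(0,1).
\]
Here $R_N(\beta)$ is the R\'enyi divergence of order $1/2$ between $\P_\beta$ and $\P_0$, and it increases with $\beta>0$. The ratio $\kappa_N(\beta)$ measures how far $F_N$ is from linear on $[0,\beta]$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that for every $N$, every $J_N$, every $\beta>0$ and all $\eps,r\in(0,1]$,
\begin{equation}\label{mainbound}
\P_\beta\big(|\hat\beta_N-\beta|>r\beta\big)\le\frac{e^{C/\kappa_N(\beta)}}{\eps}\cdot\frac{F_N(\beta)+F_N(-\eps\beta)}{r^2F_N(\beta)^2}.
\end{equation}
In particular, let $a_N\to\infty$. If $F_N(\beta_0)=O(a_N)$, $F_N(-\eps\beta_0)=O(a_N)$ for some $\eps>0$, and $\liminf R_N(\beta_0)/a_N>0$, then the MPLE is $\sqrt{a_N}$-consistent at $\beta_0$.
\end{thm}

If $J_N$ has non-negative entries, then $\E_0H_N^k\ge0$ for all $k$. Hence $F_N(-\beta)\le F_N(\beta)$, and the condition at $-\eps\beta_0$ is automatic.

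The proof, like that of \cite{chatterjee}, bounds $S_\sigma(\beta)$ from above and $|S_\sigma'|$ from below. Earlier arguments use the norm of $J_N$ in both steps. For the first step, we compute the covariances of the summands in \eqref{score} exactly, and control their sum by the log-partition function through Grothendieck's inequality. For the second, we use hypercontractivity to show that a configuration with a large likelihood ratio must have many non-negligible local fields.

The following examples show that neither of the two new quantities in \eqref{mainbound} can be dropped.

\begin{example}\label{ex1}
Let $J_N$ be $\log N$ times the adjacency matrix of a perfect matching, and let $\beta\ge1$. Then $F_N(\pm\beta)=\frac N2\log\cosh(\beta\log N)$ has order $N\log N$, and $1/\kappa_N(\beta)$ has order $\log N$. With probability tending to one every matched pair agrees, and then $\hat\beta_N=\infty$. So the factor $e^{C/\kappa}$ cannot be replaced by $e^{o(1/\kappa)}$.
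\end{example}

\begin{example}\label{ex2}
Let $n,N$ be even with $\sqrt N\ll n\le N/2$. Put weight $-1$ on the edges of a clique on $n$ vertices, and weight $1$ on a perfect matching of the other vertices. For fixed $\beta$ and $\eps$, both $F_N(\beta)$ and $R_N(\beta)$ have order $N$, while $F_N(-\eps\beta)$ has order $n^2$. So \eqref{mainbound} predicts an error of order $n/N$. With probability bounded away from zero, the error is at least of this order (Section~\ref{sec:pfex}). In particular, the MPLE is inconsistent when $n$ has order $N$.
\end{example}

For bounded operator norm, only $F_N(\beta)$ remains and the tails improve.

\begin{thm}\label{bounded}
For every $L\ge1$ there is $c=c(L)>0$ such that, whenever $\beta>0$ and $\beta\|J_N\|\le L$,
\[
\P_\beta\big(|\hat\beta_N-\beta|>r\beta\big)\le4\exp\{-c\,r^2F_N(\beta)\}\qquad\text{for all }r\in(0,1].
\]
\end{thm}

Thus, if $\sup_N\|J_N\|<\infty$ and $F_N(\beta_0)\to\infty$, the MPLE is $\sqrt{F_N(\beta_0)}$-consistent at $\beta_0$, whether or not $\beta_0$ is critical. This contains \cite[Theorem 2.1]{BM}. Compared with \eqref{dddk}, the norm $\|J_N\|_\infty$ is weakened to $\|J_N\|$, and $\log\log N+\log(1/\delta)$ is replaced by $\sqrt{\log(4/\delta)}$. The same rate also follows from Theorem~\ref{main}; see Remark~\ref{rem:contains}.

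The condition on $R_N$ in Theorem~\ref{main} is necessary for any estimator.

\begin{thm}\label{lower}
Let $J_N$ be arbitrary, $a_N\to\infty$ and $\liminf R_N(\beta_0)/a_N=0$. For any sequence of estimators, the set of $\beta\in(0,\beta_0)$ at which it is $\sqrt{a_N}$-consistent has Lebesgue measure zero.
\end{thm}

\begin{cor}\label{optimal}
Let $a_N\to\infty$ and $b\in(0,\infty]$. Assume one of the following:
\begin{enumerate}
\item[(i)] for some $\eps>0$, $F_N(\beta)=O(a_N)$ for each $\beta\in(-\eps,b)$;
\item[(ii)] $\sup_N\|J_N\|<\infty$.
\end{enumerate}
Let $\beta_*:=\inf\{\beta\in(0,b):\liminf R_N(\beta)/a_N>0\}$, with $\inf\emptyset=b$. Then the MPLE is $\sqrt{a_N}$-consistent at every $\beta\in(\beta_*,b)$, and no estimator is $\sqrt{a_N}$-consistent on a subset of $(0,\beta_*)$ of positive measure. Under (i), no estimator has a faster rate than $\sqrt{a_N}$ on a subset of $(0,b)$ of positive measure.
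\end{cor}

If $F_N/a_N$ converges pointwise, $\beta_*$ is the point where the limit stops being linear. In case (ii) the sequence $a_N$ is arbitrary: the MPLE attains any prescribed rate at almost every point at which some estimator does.

\begin{remark}
The optimality is an almost everywhere statement, and at a critical point the MPLE may be faster than our bounds. In the Curie--Weiss model, $F_N(1)$ has order $\log N$ but the rate at $\beta=1$ is $\sqrt N$ \cite{XM}. We also do not know whether the tails in Theorem~\ref{main} are sub-Gaussian for all matrices.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Ising model on arbitrary graphs}
Let $J_N$ be the unscaled adjacency matrix of a simple graph $G_N$ on $N$ vertices. The bounded degree case is covered by \cite{chatterjee,BM}. For ferromagnets, our covariance formula gives a variance bound that does not even involve $F_N$, and this leads to a complete answer at scale $\sqrt N$. Let $n_K(G_N)$ be the number of vertices with degree between $1$ and $K$.

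\begin{thm}\label{graphs}
\begin{enumerate}
\item[(a)] If $\liminf n_K(G_N)/N>0$ for some $K$, then the MPLE is $\sqrt N$-consistent at every $\beta>0$.
\item[(b)] Otherwise, no estimator is $\sqrt N$-consistent on a subset of $(0,\infty)$ of positive measure.
\end{enumerate}
\end{thm}

Part (a) places no restriction on the remaining vertices. It covers sparse Erd\H os--R\'enyi graphs and power-law graphs with any exponent.

\subsection{Diluted and heavy-tailed spin glasses}

\begin{cor}\label{glass}
For each $N$, let $J_N(i,j)$, $i<j$, be i.i.d.\ with a symmetric law. Suppose that $\liminf N\P(|J_N(1,2)|\ge\gamma)>0$ for some $\gamma>0$, and that
\[
\omega(u):=\limsup_{N\to\infty}N\,\E\log\cosh\big(uJ_N(1,2)\big)=o(u)\qquad\text{as }u\downarrow0 .
\]
Then the MPLE is $\sqrt N$-consistent at every $\beta>0$, under the joint law of $(J_N,\sigma)$.
\end{cor}

In the Viana--Bray model, each pair is present with probability $d/N$ and carries a symmetric weight $W$. If $0<\E|W|<\infty$, then $\omega(u)=d\,\E\log\cosh(uW)=o(u)$ by dominated convergence. In the L\'evy spin glass, $J_N(1,2)=N^{-1/\alpha}X$, where $X$ is symmetric and $x^\alpha\P(|X|>x)$ has a finite positive limit. For $1<\alpha<2$ we get $\omega(u)\le Cu^\alpha\int_0^\infty y^{-\alpha}\tanh y\,dy=o(u)$. The corollary applies to both models, and in both $\|J_N\|\to\infty$ in probability.

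\section{Proof of consistency of the MPLE}\label{sec:pfmain}

Replacing $J_N$ by $\beta J_N$ divides the MPLE by $\beta$. So in this section, in Section~\ref{sec:pfbounded} and in the appendix, we take $\beta=1$ and drop the index $N$. We write $\P=\P_1$, $F=F(1)$, $R=R(1)$, $\kappa=R/F$, $H=H(\sigma)$, $S=S_\sigma(1)$, and
\[
t_i:=\tanh m_i,\qquad \Lambda:=\frac H2-F=\log\frac{d\P}{d\P_0},\qquad \Psi:=F(1)+F(-\eps).
\]
Note that $H-S=\sum_im_it_i$ and $\E H=\E\sum_im_it_i$.

\subsection{Technical lemmas}

The four lemmas below hold for every $J$ and are proved in Appendix~\ref{app}. The first is our substitute for a norm bound.

\begin{lem}\label{quad}
\begin{enumerate}
\item[(a)] For $z\in[-1,1]^N$, $\;-\frac2\eps\big(F(-\eps)+\|z\|^2\big)\le z'Jz\le2\big(F+\|z\|^2\big)$.
\item[(b)] If $X$ is a random vector with $\E X_i^2\le1$ for all $i$, then $|\E X'JX|\le\frac4\eps(\Psi+\E\|X\|^2)$.
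\end{enumerate}
\end{lem}

\begin{lem}\label{var}
\begin{enumerate}
\item[(a)] $\E S^2\le\frac{23}\eps(\Psi+\E H)$.
\item[(b)] If $J$ has non-negative entries, then $\E S^2\le4N$.
\end{enumerate}
\end{lem}

At a critical point, $\E H$ can be much larger than $F$. We therefore need a self-normalized form of part (a).

\begin{lem}\label{self}
If $F\ge1$, then $\E\big[S^2\,\mathbf 1\{H\ge0\}/(\Psi+H)\big]\le C_0/\eps$ for an absolute constant $C_0$.
\end{lem}

The last lemma gives the lower bound on the local fields.

\begin{lem}\label{hyper}
For $0<\delta\le\eps/2$, $\;\E\exp\big\{\delta(\Lambda-S-3\|t\|^2)\big\}\le\exp\{2\delta^2\Psi/\eps\}$.
\end{lem}

\subsection{Completing the proof of Theorem~\ref{main}}

If $F<1$, the right side of \eqref{mainbound} exceeds $1$, so assume $F\ge1$. Put $K:=144/\kappa$ and $\gamma:=\kappa e^{-4K}/72$, and consider the events
\[
\mathcal E_1:=\{\Lambda>R/2\},\qquad \mathcal E_2:=\{\Lambda-S-3\|t\|^2\le R/8\},\qquad \mathcal E_3:=\{|S|<\gamma rH\}.
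\]
Since $\E e^{-\Lambda/2}=e^{-R/2}$, Markov's inequality gives $\P(\mathcal E_1^c)\le e^{-R/4}\le4\Psi/R^2$. Lemma~\ref{hyper} with $\delta=\eps R/(32\Psi)$ gives
\[
\P(\mathcal E_2^c)\le\exp\Big\{-\frac{\eps R^2}{512\Psi}\Big\}\le\frac{512\Psi}{\eps R^2}.
\]
On $\mathcal E_1$ we have $H\ge2F$. So, by Lemma~\ref{self},
\[
\P(\mathcal E_1\cap\mathcal E_3^c)\le\frac{C_0}{\eps}\sup_{h\ge2F}\frac{\Psi+h}{\gamma^2r^2h^2}\le\frac{C_0\Psi}{\eps\gamma^2r^2F^2}.
\]
As $R=\kappa F$, the sum of these three bounds is at most the right side of \eqref{mainbound} for a suitable $C$. It remains to show that $|\hat\beta-1|\le r$ on $\mathcal E_1\cap\mathcal E_2\cap\mathcal E_3$.

On this event, $H=2\Lambda+2R/\kappa\le6\Lambda/\kappa$. Hence $|S|\le\kappa H/24\le\Lambda/4$, and also $R/8\le\Lambda/4$. Therefore
\[
3\|t\|^2\ge\Lambda-S-R/8\ge\Lambda/2\ge\kappa H/12 .
\]
On the other hand, the terms $m_it_i$ are non-negative with sum $H-S\le\frac{25}{24}H$. So the number of $i$ with $|m_i|>K$ is at most $2H/K=\kappa H/72$. Since $t_i^2\le\min(m_i^2,1)$,
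\[
\sum_{i:|m_i|\le K}m_i^2\ge\|t\|^2-\frac{\kappa H}{72}\ge\frac{\kappa H}{72}.
\]
Consequently, for $0\le u\le2$,
\begin{equation}\label{slope}
-S_\sigma'(u)=\sum_im_i^2\sech^2(um_i)\ge\sech^2(2K)\sum_{i:|m_i|\le K}m_i^2\ge\gamma H .
\end{equation}
Together with $|S|<\gamma rH$, this gives $S_\sigma(1-r)>0>S_\sigma(1+r)$, which proves \eqref{mainbound}.

Under the hypotheses of the last assertion, $F_N(\beta_0)$ has order $a_N$ and $\kappa_N(\beta_0)$ is bounded below. We may assume $\eps\le1$, since $F_N$ decreases on $(-\infty,0]$. Now take $r=M/\sqrt{a_N}$ with $M$ large. \qed

\section{Proof of Theorem~\ref{bounded}}\label{sec:pfbounded}

Now $\|J\|\le L$. Put $\Phi:=\|J\|_F^2$ and $V:=\|m\|^2+\Phi$, where $m=J\sigma$. We use the Gibbs variational inequality: for every real $u$ and every law $\nu$ on $\{-1,1\}^N$,
\begin{equation}\label{gibbs}
F(u)\ge\frac u2\,\E_\nu H-D(\nu\|\P_0),
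\end{equation}
where $D$ is the Kullback--Leibler divergence.

\subsection{Two estimates}

\begin{lem}\label{frob}
We have $\Phi\le20LF$, and $\E_0e^{s\|m\|^2}\le e^{2s\Phi}$ for $0\le s\le1/(4L^2)$.
\end{lem}

\begin{proof}
Let $\lambda_k$ be the eigenvalues of $J$ and let $u=1/(\pi L)$. Let $\nu$ be the law of the vector of signs of a $N(0,I+uJ)$ vector. By data processing,
\[
D(\nu\|\P_0)\le\frac12\sum_k\{u\lambda_k-\log(1+u\lambda_k)\}\le\frac{u^2\Phi}2 .
\]
By Sheppard's formula, $\E_\nu H=\frac2\pi\sum_{i,j}J_{ij}\arcsin(uJ_{ij})\ge2u\Phi/\pi$. So \eqref{gibbs} gives $F\ge(u/\pi-u^2/2)\Phi\ge\Phi/(2\pi^2L)$.

For the second claim, let $g\sim N(0,I)$ be independent of $\sigma$. Then
\[
\E_0e^{s\|J\sigma\|^2}=\E_g\E_0e^{\sqrt{2s}\,g'J\sigma}\le\E_ge^{s\|Jg\|^2}=\prod_k(1-2s\lambda_k^2)^{-1/2}\le e^{2s\Phi}.\qedhere
\]
\end{proof}

The next lemma is a self-normalized version of Chatterjee's exchangeable pair argument \cite{stein,chatterjee}.

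\begin{lem}\label{mgf}
For $0\le s\le1/(12L)$, $\;\E\exp\{\pm sS-20Ls^2V\}\le1$.
\end{lem}

\begin{proof}
Let $\sigma^j$ be $\sigma$ with spin $j$ flipped, and let $\nabla U$ be the vector with entries $\nabla_jU=U(\sigma)-U(\sigma^j)$. Put $p_j=(1-\sigma_jt_j)/2$, so that $S=2\sum_jp_j\sigma_jm_j$. The weight $\P(\sigma)p_j(\sigma)$ is invariant under $\sigma\mapsto\sigma^j$, while $\sigma_jm_j$ changes sign. Hence $\E[Se^U]=\sum_j\E[p_j\sigma_jm_j\nabla_je^U]$ for any function $U$. By the same invariance, and since $(\nabla_je^U)_+\le e^U|\nabla_jU|$,
\begin{equation}\label{ibp}
|\E[Se^U]|\le2\sum_j\E\big[p_j|m_j|(\nabla_je^U)_+\big]\le2\,\E\big[e^U\|m\|\,\|\nabla U\|\big].
\end{equation}
The functions $\psi(x)=x^2$ and $\psi(x)=x\tanh x$ both satisfy $\psi'(0)=0$ and $|\psi''|\le2$. By Taylor's formula, $\nabla_j\sum_i\psi(m_i)$ differs from $2\sigma_j\sum_iJ_{ij}\psi'(m_i)$ by at most $4\sum_iJ_{ij}^2$. As $\sum_iJ_{ij}^2\le L^2$,
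\[
\Big\|\nabla\sum_i\psi(m_i)\Big\|\le4L\|m\|+4L\sqrt\Phi\le6L\sqrt V .
\]
Also $\|\nabla H\|=4\|m\|$. Thus $\|\nabla V\|\le6L\sqrt V$ and $\|\nabla S\|\le10L\sqrt V$. With $U_s=\pm sS-20Ls^2V$, \eqref{ibp} yields
\[
\frac d{ds}\E e^{U_s}\le\big(20Ls+240L^2s^2-40Ls\big)\,\E[Ve^{U_s}]\le0
\]
for $0\le s\le1/(12L)$, and $U_0=0$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{bounded}}

Since $\E e^{-H/2}=e^{-F}$, we have $\P(H<F)\le e^{-F/2}$. With $s_0=1/(4L^2)$, Lemma~\ref{frob} gives
\[
\P\big(H/2<s_0\|m\|^2-2s_0\Phi\big)\le e^{-F}\,\E_0e^{s_0\|m\|^2-2s_0\Phi}\le e^{-F}.
\]
Outside these two events, $V\le2L^2H+3\Phi\le C_1H$, where $C_1:=62L^2$. So the event $\mathcal E:=\{H\ge F,\ V\le C_1H\}$ has probability at least $1-2e^{-F/2}$.

Put $K:=4C_1$, $\gamma:=\sech^2(2K)/4$ and $s:=\gamma r/(40LC_1)$. On $\mathcal E\cap\{|S|\ge\gamma rH\}$,
\[
s|S|-20Ls^2V\ge\frac{\gamma^2r^2H}{80LC_1}\ge c\,r^2F,\qquad c:=\frac{\gamma^2}{80LC_1}.
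\]
By Lemma~\ref{mgf}, this event has probability at most $2e^{-cr^2F}$. On $\mathcal E\cap\{|S|<\gamma rH\}$,
\[
\frac H2\le H-S=\sum_im_it_i\le\sum_{i:|m_i|\le K}m_i^2+\frac{\|m\|^2}K\le\sum_{i:|m_i|\le K}m_i^2+\frac H4 .
\]
So \eqref{slope} holds with the present $K$ and $\gamma$, and $|\hat\beta-1|\le r$ as before. Since $c\le1/2$, the theorem follows. \qed

\begin{remark}\label{rem:contains}
The function $u\mapsto(u/\beta)F(\beta)-F(u)$ is concave, vanishes at $0$ and $\beta$, and equals $R(\beta)/2$ at $\beta/2$. Hence, for every $J$,
\begin{equation}\label{chord}
R(\beta)\ge\frac u\beta F(\beta)-F(u),\qquad0\le u\le\beta .
\end{equation}
Now let $\|J\|\le L$. The decoupling inequality \cite[Theorem 6.1.1]{vershynin} bounds $\E_0e^{uH/2}$ by $\E e^{2u\sigma'J\tilde\sigma}$, with $\sigma,\tilde\sigma$ independent and uniform. This is at most $\E_0e^{2u^2\|m\|^2}$. By Lemma~\ref{frob}, $F(u)\le80Lu^2F$ for $|u|\le1/(3L)$. So $F(-\eps)\le9F$ for $\eps=1/(3L)$, and \eqref{chord} with $u=1/(160L)$ gives $\kappa\ge1/(320L)$. Thus Theorem~\ref{main} by itself contains \cite[Theorem 2.1]{BM}.
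\end{remark}

\section{Proof of Theorem~\ref{lower}}\label{sec:pflower}

\subsection{An integrated lower bound}
The following lemma uses the maximal likelihood sum of Shtarkov \cite{shtarkov}.

\begin{lem}\label{null}
Let $I$ be a compact interval and $a_N\to\infty$. If $\liminf a_N^{-1}\int_IF_N''=0$, then any sequence of estimators $\tilde\beta_N$ is $\sqrt{a_N}$-consistent only on a null subset of $I$.
\end{lem}

\begin{proof}
We have $\sum_\tau|\partial_\beta\P_\beta(\tau)|=\E_\beta|H_N/2-F_N'(\beta)|\le\sqrt{F_N''(\beta)}$. Therefore, for $r>0$,
\[
\int_I\P_\beta(|\tilde\beta_N-\beta|\le r)\,d\beta\le2r\sum_\tau\sup_{\beta\in I}\P_\beta(\tau)\le2r\Big(1+\int_I\sqrt{F_N''}\Big).
\]
Take $r=M/\sqrt{a_N}$ with $M$ a positive integer. By the Cauchy--Schwarz inequality and Fatou's lemma, for almost every $\beta\in I$ we have $\liminf_N\P_\beta(\sqrt{a_N}|\tilde\beta_N-\beta|\le M)=0$ for all $M$. Tightness fails at every such $\beta$.
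\end{proof}

\subsection{Completing the proofs of Theorem~\ref{lower} and Corollary~\ref{optimal}}
Integration by parts gives $R_N(\beta_0)=\int_0^{\beta_0}\min(u,\beta_0-u)F_N''(u)\,du$. So $\int_IF_N''\le R_N(\beta_0)/\delta$ for $I=[\delta,\beta_0-\delta]$. Applying Lemma~\ref{null} and letting $\delta\downarrow0$ proves Theorem~\ref{lower}.

For the corollary, let $\beta_*<\beta<b$. By monotonicity, $\liminf R_N(\beta)/a_N>0$. Now apply Theorem~\ref{main} in case (i), and Theorem~\ref{bounded} together with $F_N\ge R_N$ in case (ii). The claim on $(0,\beta_*)$ is Theorem~\ref{lower} with $\beta_0\uparrow\beta_*$. Finally, under (i) we have $R_N(\beta_0)=O(a_N)$ for all $\beta_0\in(0,b)$. So Theorem~\ref{lower} applies to any sequence $a_N'$ with $a_N'/a_N\to\infty$. \qed

\section{Applications: Proofs of Theorem~\ref{graphs}, Corollary~\ref{glass} and Example~\ref{ex2}}\label{sec:pfappl}

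\subsection{Proof of Theorem~\ref{graphs}}

(a) Let $U$ be the set of vertices with degree in $[1,K]$, and let $Y=\sum_{i\in U}\sigma_im_i$. The measure $\P^*$ proportional to $e^{-\beta Y/2}\P_\beta$ is an Ising model with non-negative couplings. By Griffiths' first inequality \cite{FV}, every product of spins has non-negative mean under $\P^*$. Expanding the product,
\[
\frac1{\E_\beta e^{-\beta Y/2}}=\E^*\prod_{i\in U}\prod_{j\sim i}\Big(\cosh\frac\beta2+\sigma_i\sigma_j\sinh\frac\beta2\Big)\ge\Big(\cosh\frac\beta2\Big)^{|U|}.
\]
By Markov's inequality, $Y\ge c|U|$ with probability tending to one, where $c=\beta^{-1}\log\cosh(\beta/2)$. The $m_i$ are integers, so $Y\le\sum_{i\in U}m_i^2$. Also $|m_i|\le K$ on $U$. Hence $-S_\sigma'\ge c|U|\sech^2(2\beta K)$ on $[0,2\beta]$ with probability tending to one. Lemma~\ref{var}(b), applied to $\beta J_N$, gives $\E_\beta S_\sigma(\beta)^2\le4N/\beta^2$. Since $|U|$ has order $N$, part (a) follows.

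(b) Delete the isolated vertices, which does not change $F_N$, and let $d_i$ be the remaining degrees. Put $\Gamma_N(\beta)=\log\sum_\tau e^{-2\beta\,\mathrm{cut}(\tau)}$, where $\mathrm{cut}(\tau)$ counts the edges whose endpoints disagree. This function is non-negative, decreasing and convex, and $\Gamma_N''=F_N''$.

Order the vertices, and let $k_i$ be the number of neighbors of $i$ that precede it. Sum out the spins in reverse order, using $e^{-2\beta l}+e^{-2\beta(k-l)}\le1+e^{-2\beta k}$ for $0\le l\le k$. This gives $\Gamma_N(\beta)\le\sum_ie^{-2\beta k_i}$. For a uniformly random order, $k_i$ is uniform on $\{0,\dots,d_i\}$. So, for every $K$,
\[
\Gamma_N(\beta)\le\frac1{1-e^{-2\beta}}\sum_i\frac1{d_i+1}\le\frac{n_K(G_N)+N/K}{1-e^{-2\beta}} .
\]
Thus $\liminf\Gamma_N(\beta)/N=0$ for every $\beta>0$. For $0<u<v$, convexity gives $\int_u^vF_N''\le-\Gamma_N'(u)\le2\Gamma_N(u/2)/u$. Now apply Lemma~\ref{null}. \qed

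\subsection{Proof of Corollary~\ref{glass}}

The pairs with $|J_N(i,j)|\ge\gamma$ form an Erd\H os--R\'enyi graph with edge probability at least a constant times $1/N$. With probability tending to one, this graph contains a matching $\mathcal M$ whose size has order $N$. Apply \eqref{gibbs} with $\nu$ the Ising model that keeps only the couplings on $\mathcal M$. All other pairs are uncorrelated under $\nu$, so
\[
F_N(\beta)\ge|\mathcal M|\log\cosh(\beta\gamma)\ge c_1N
\]
for some $c_1>0$. In the other direction, Jensen's inequality over the signs of the couplings gives
\[
\E F_N(\pm u)\le\sum_{i<j}\E\log\cosh(uJ_N(i,j))\le N\big(\omega(u)+o(1)\big).
\]
Here $\omega$ is finite everywhere, because $\log\cosh(kx)\le k^2\log\cosh x$ for $k\ge1$.

Fix $\delta>0$, and choose $u\in(0,\beta)$ with $\omega(u)/\delta\le c_1u/(4\beta)$. By Markov's inequality, with probability at least $1-3\delta-o(1)$,
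\[
F_N(\beta)\ge c_1N,\qquad F_N(\pm\beta)\le\frac{(\omega(\beta)+1)N}\delta,\qquad F_N(u)\le\frac u{2\beta}F_N(\beta).
\]
On this event, \eqref{chord} gives $\kappa_N(\beta)\ge u/(2\beta)$. Apply Theorem~\ref{main} conditionally on $J_N$, with $\eps=1$. \qed

\subsection{Proof of Example~\ref{ex2}}\label{sec:pfex}

Let $M$ be the sum of the spins in the clique, so that the clique contributes $n-M^2$ to $H_N$. Its contribution to $F_N(\beta)$ lies in $[0,\beta n/2]$, its contribution to $R_N(\beta)$ is non-negative, and its contribution to $F_N(-\eps\beta)$ has order $n^2$. The matching contributes order $N$ to each of the three. This gives the stated orders.

The central binomial coefficient is the largest, so $\P_\beta(M=0)\ge(\sum_{k\in\mathbb Z}e^{-2\beta k^2})^{-1}$. On $\{M=0\}$ every $|m_i|$ equals $1$, and $S_\sigma(u)=H_N(\sigma)-N\tanh u$. The matched pairs are independent of each other and of $M$. Hence, on this event,
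\[
\tanh\hat\beta_N=\tanh\beta+\frac nN(1-\tanh\beta)+O_P(N^{-1/2}).
\]
Since $n\gg\sqrt N$, the claim follows. \qed

\appendix
\section{Proofs of technical lemmas}\label{app}

For two laws on $\{-1,1\}$ with means $z$ and $w$, the divergence of the first from the second is at most the $\chi^2$ divergence, which equals
\begin{equation}\label{chi}
(z-w)^2/(1-w^2).
\end{equation}

\subsection{Proof of Lemma~\ref{quad}}
Apply \eqref{gibbs} to the product measure with means $z$. By \eqref{chi}, $\frac u2z'Jz\le F(u)+\|z\|^2$. The choices $u=1$ and $u=-\eps$ give (a).

Grothendieck's inequality, with Krivine's constant \cite{krivine}, states that
\[
\Big|\sum_{i,j}B_{ij}\langle x_i,x_j\rangle\Big|\le2\max_{\tau,\tilde\tau\in\{-1,1\}^N}\tau'B\tilde\tau
\]
for any real matrix $B$ and any $x_i$ in the unit ball of a real Hilbert space. Let $d_i=(\E X_i^2)^{1/2}$, and apply this in $L^2$ with $B_{ij}=d_iJ_{ij}d_j$. We get $|\E X'JX|\le2y'Jz$ for some $y,z$ with $|y_i|=|z_i|=d_i$. The vectors $w_\pm=(y\pm z)/2$ lie in $[-1,1]^N$, and $\|w_+\|^2+\|w_-\|^2=\E\|X\|^2$. By (a),
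\[
y'Jz=w_+'Jw_+-w_-'Jw_-\le\frac2\eps\big(\Psi+\E\|X\|^2\big).\qquad\qed
\]

\subsection{Proof of Lemma~\ref{var}}
Let $q(x)=x/\cosh x$. Then $|q'|\le1$ and $q(x)^2\le\min(1,x\tanh x)$. Define
\[
\eta_i:=\sigma_ie^{-\sigma_im_i},\qquad\xi_i:=q(m_i)\eta_i,\qquad v_i:=\sigma_i\xi_i,\qquad\theta_i:=\eta_i-\sigma_i .
\]
The $\eta_i$ are the interaction screening variables of Vuffray, Misra, Lokhov and Chertkov \cite{VMLC}. We have $\xi_i=m_i(\sigma_i-t_i)$, so $S=\sum_i\xi_i$. Given the other spins, $\eta_i$ has mean $0$ and second moment $1$, and $\sigma_i\eta_i$ has mean $\sech m_i$. Therefore
\begin{equation}\label{moments}
\E\xi_i^2=\E v_i^2=\E q(m_i)^2\le\min(1,\E m_it_i),\qquad\tfrac12\E\theta_i^2=\E(1-\sech m_i)\le\E t_i^2\le\min(1,\E m_it_i).
\end{equation}

The main step is an exact two-spin computation, in the spirit of the discrete Bochner identities of \cite{BCDP}. Fix $i\ne j$, put $b=J_{ij}$, and let $\E'$ denote expectation given all spins other than $\sigma_i,\sigma_j$. Write $m_i=h_i+b\sigma_j$ and $m_j=h_j+b\sigma_i$. The conditional law of the pair is $Z^{-1}\exp(b\sigma_i\sigma_j+h_i\sigma_i+h_j\sigma_j)$. Multiplying by $\eta_i\eta_j$ cancels $h_i$ and $h_j$. So for any function $\phi$ of the two spins,
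\[
\E'[\eta_i\eta_j\phi]=\frac1Z\sum_{\sigma_i,\sigma_j=\pm1}(\sigma_i\sigma_j\cosh b-\sinh b)\,\phi(\sigma_i,\sigma_j).
\]
Write $q(m_i)=A_i+B_i\sigma_j$ and $q(m_j)=A_j+B_j\sigma_i$, with coefficients depending only on the conditioned spins. Then $|A_i|,|A_j|\le1$ and $|B_i|,|B_j|\le\min(|b|,1)$. We obtain
\begin{align}
\E'\eta_i\eta_j&=-\tfrac4Z\sinh b,\label{p1}\\
\E'\xi_i\xi_j&=\tfrac4Z\big(B_iB_j\cosh b-A_iA_j\sinh b\big),\label{p2}\\
\E'v_iv_j&=\tfrac4Z\big(A_iA_j\cosh b-B_iB_j\sinh b\big).\label{p3}
\end{align}

(a) By \eqref{p2} and \eqref{p3},
\[
\E'[\xi_i\xi_j+bv_iv_j]=\frac4Z\big\{A_iA_j(b\cosh b-\sinh b)+B_iB_j(\cosh b-b\sinh b)\big\}.
\]
The first term in braces is at most $b\sinh b$ in absolute value, because $xe^{-x}\le\sinh x\le x\cosh x$ for $x\ge0$. So is the second, because $-b\sinh b\le\cosh b-b\sinh b\le1$ and $|B_iB_j|\le\min(b^2,1)$. Comparing with \eqref{p1},
\[
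\E\xi_i\xi_j\le-J_{ij}\E v_iv_j-2J_{ij}\E\eta_i\eta_j .
\]
For $i\ne j$ we have $\E\eta_i\sigma_j=0$, so $\E\eta_i\eta_j=\E\theta_i\theta_j-\E\sigma_i\sigma_j$. Summing over $i\ne j$ and adding $\sum_i\E\xi_i^2\le\E H$ gives
\[
\E S^2\le3\,\E H-\E v'Jv-2\,\E\theta'J\theta .
\]
By \eqref{moments}, Lemma~\ref{quad}(b) applies to $v$ and to $\theta/\sqrt2$, and each has mean squared norm at most $\E H$. Hence $\E S^2\le3\E H+\frac{20}\eps(\Psi+\E H)$. As $\E H\ge0$, this proves (a).

(b) For $b\ge0$ we have $\min(b^2,1)\le2\tanh b$. So \eqref{p1} and \eqref{p2} give $\E\xi_i\xi_j\le-3\,\E\eta_i\eta_j$. Hence
\[
\E S^2\le N-3\sum_{i\ne j}\E\eta_i\eta_j=4N-3\,\E\Big(\sum_i\eta_i\Big)^2\le4N.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{self}}
Let $0\le s\le1/2$ and $u=1-s$. Apply Lemma~\ref{var}(a) to the matrix $uJ$, whose score at $1$ is $uS_\sigma(u)$. Since $F(u)+F(-\eps u)\le\Psi$, we get $\E_uS_\sigma(u)^2\le\frac{92}\eps(\Psi+\E_uH)$. For $x\ge0$, concavity gives $\tanh x\le u^{-1}\tanh(ux)$. So, by \eqref{score},
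\[
0\le S_\sigma(u)-S\le\frac su\big(H-S_\sigma(u)\big),\qquad\text{and hence}\qquad|S|\le2|S_\sigma(u)|+2s|H| .
\]
As $\P_u$ is proportional to $e^{-sH/2}\P$, it follows that
\[
\E\big[S^2e^{-s(\Psi+H)/2}\big]\le\E\Big[\Big(\frac{736}\eps(\Psi+H)+8s^2H^2\Big)e^{-s(\Psi+H)/2}\Big].
\]
Integrate over $s\in[0,1/2]$. For real $y$, we have $\int_0^{1/2}ye^{-sy/2}ds=2(1-e^{-y/4})$. This is at most $2$ for all $y$, and at least $2/5$ for $y\ge1$. Moreover, $s^2H^2e^{-sH/2}\le3(1+e^{-H/2})$ and $\E e^{-H/2}=e^{-F}\le1$. So the right side integrates to at most an absolute constant times $1/\eps$. Since $\Psi\ge1$, the left side integrates to at least $\frac25\E[S^2\mathbf 1\{H\ge0\}/(\Psi+H)]$. \qed

\subsection{Proof of Lemma~\ref{hyper}}
Put $\rho=1-\delta$. Let $T_\sigma$ be the product measure on $\{-1,1\}^N$ with means $\rho\sigma$, and let $Tg(\sigma)=\int g\,dT_\sigma$. Bonami's inequality \cite{bonami} states that $\|Tg\|_{L^{p'}(\P_0)}\le\|g\|_{L^p(\P_0)}$ for $p=1+\rho$ and $p'=1+1/\rho$. For $g=e^{\Lambda/p}$, it gives $\E_0(Tg)^{p'}\le1$.

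We bound $Tg$ from below by a change of measure. Let $Q_\sigma$ be the product measure with means $z=\rho\sigma+\delta t$. By \eqref{chi}, $D(Q_\sigma\|T_\sigma)\le\delta\|t\|^2/p$. Since $p'/p=1/\rho$, Jensen's inequality gives
\[
p'\log Tg(\sigma)\ge\frac1\rho\Big(\frac12z'Jz-F-\delta\|t\|^2\Big).
\]
Using $\sigma'Jt=H-S$ and then Lemma~\ref{quad}(a),
\begin{align*}
\frac12z'Jz-F&=(1-\delta^2)\Lambda-\delta^2F-\rho\delta S+\frac{\delta^2}2t'Jt\\
&\ge\rho\big\{\Lambda+\delta(\Lambda-S)\big\}-\frac{\delta^2}\eps\big(\Psi+\|t\|^2\big).
\end{align*}
As $\rho\ge1/2$ and $\delta\le\eps/2$, we conclude that
\[
p'\log Tg(\sigma)\ge\Lambda+\delta\big(\Lambda-S-3\|t\|^2\big)-\frac{2\delta^2\Psi}\eps .
\]
Exponentiate, take expectations under $\P_0$, and use $d\P=e^\Lambda d\P_0$. \qed

\end{document}
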